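# A real price with provably white returns from bid and ask quotes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Petroni and Serva extract a real price from bid and ask quotes by looking back in time until the quotes allow an arbitrage. On one year of DEM/USD data they find uncorrelated returns. We show that their rule can create correlations, and we replace it by causal rules which provably remove them. Apart from bounds on the size of quote changes, we assume only that some martingale lies between bid and ask. A first rule has no parameters, solves one quadratic equation per quote, and controls the autocovariances at all lags. A second rule passes any countable family of predictability tests, with the exact constant of the law of the iterated logarithm. Given $N$ candidate prices, one of them correct, it recovers the efficient returns from $T$ quotes with mean square error of order $\sqrt{\ln N/T}$, which is optimal. For stationary ergodic quotes of unknown law, it converges to the Bayes filter as far as the quotes identify that filter.

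## 1. Introduction

A dealer market publishes intervals rather than prices. Each quote consists of a bid and an ask, and a study of high frequency dynamics must first turn these two numbers into one. The choice matters. The midquote contains an error which inflates the variance of returns and makes consecutive returns anticorrelated [2].

Petroni and Serva [1] proposed to keep old quotes alive until they produce an arbitrage, and to take the midpoint of the best surviving bid and ask. On their data the covariances vanish, and so does the available Shannon information. Their preprint describes the new returns as i.i.d. The evidence is empirical.

Other constructions rely on a model of the quotes. The model is linear in [3], a finite Markov chain for Stoikov's micro-price [4], a Cox process in [5], and an i.i.d. one-sided error in [6, 7]. A recent robust filter flattens the volatility signature of trade data, for suitably chosen losses and weights [8]. To our knowledge, no construction has been proved to give white returns, or the optimal estimate of the real price, without a model of the quotes.

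This paper gives one. We introduce a fictitious speculator who bets on the patterns that we want to exclude. At each quote we set the price so that he buys only at the ask and sells only at the bid. Any pattern in our price would then be a profit in the actual market.

Two known ideas enter. Choosing forecasts so as to defeat a fixed betting strategy is defensive forecasting, due to Vovk, Takemura and Shafer [9]. There, and in recent extensions [10], the forecaster learns from revealed outcomes. Here the real price is never revealed, and each output is both a forecast and the outcome of the previous forecast. The condition on purchases and sales is the one that defines a shadow price [11], an object normally computed for an optimal investor in a known model. We impose it on an arbitrary strategy, one quote at a time.

Section 2 shows where the rule of [1] fails. Section 3 gives the new rules and proves that their returns are white. Section 4 determines their accuracy, and Section 5 treats the entropy. All results are mathematical; no data are analyzed.

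## 2. A look-back approach to the real price

We first fix the setting and test the rule of [1] on a simple market.

Time $t=0,1,\dots$ counts quotes. The bid and ask are $b_t\le a_t$, in logarithmic or in currency units, and $I_t=[b_t,a_t]$. We write $\nabla y_t=y_t-y_{t-1}$ for any sequence $y$, and $R_t$ for the length of the smallest interval containing $I_{t-1}\cup I_t$.

A *rule* selects $p_t\in I_t$ from the observations up to time $t$. These consist of the quotes and, possibly, side information such as the names of the dealers. The returns are $r_t=\nabla p_t$, with $r_t=0$ for $t\le0$. Notice that $|r_t|\le R_t$.

Our basic hypothesis is the following.

**(M)** There is a martingale $X$, for a filtration $(\mathcal F_t)$ to which the observations are adapted, such that $X_t\in I_t$ for all $t$.

We call $X$ the real price. In currency units, and under an equivalent measure, (M) is the usual dual form of absence of arbitrage with a spread [12]. Probabilities below refer to the measure for which (M) holds, which the rules do not know. The quoting errors may depend on each other and on $X$, and need not be stationary. The model used in [1, 2] satisfies (M) whenever the error of the midquote is at most half the spread.

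The look-back rule takes the longest window ending at $t$ in which $\max b_u\le\min a_u$, and returns $(\max b_u+\min a_u)/2$.

**Proposition 1.** *Let $X$ be a simple random walk with steps $\xi_t=\pm1$. Let the midquote be $X_t+\epsilon_t$ with $|\epsilon_t|\le\eta\le1/20$, and let the spread be $3/2$. Then the look-back returns satisfy, almost surely,*
$$\liminf_{T\to\infty}\frac1T\sum_{t\le T}r_tr_{t-1}\ \ge\ \frac14-4\eta-4\eta^2>0 .$$
*For $\eta=0$ their variance is $1/2$ instead of $1$, and their lag-one autocorrelation is $1/2$.*

*Proof.* Since $1+2\eta<3/2<2-2\eta$, the intervals $I_u$ and $I_v$ meet exactly when $|X_u-X_v|\le1$. The window therefore contains $t-1$, and within it $X$ visits only the sites $X_{t-1}$ and $X_t$. The output is within $\eta$ of $(X_{t-1}+X_t)/2$, so $r_t$ is within $2\eta$ of $(\xi_{t-1}+\xi_t)/2$ for $t\ge2$. The latter sequence is bounded by $1$ and has variance $1/2$ and lag-one covariance $1/4$. The ergodic theorem concludes the proof. ∎

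For $\eta=0$ the midquote is already white, and the rule spoils it. The finding of [1] is thus a property of the dataset, and does not follow from absence of arbitrage.

No rule can guarantee i.i.d. returns. When the spread is zero we must take $p=X$, and $X$ may have clustered volatility. The attainable goal is that returns be as unpredictable as those of a martingale.

## 3. A market clearing approach

We now construct prices which reach this goal.

A speculator holds $h_t$ units between $t$ and $t+1$, with $h_0=0$. His position may depend on the observations up to $t$ and on $p_0,\dots,p_t$. His gain at our prices is $G_T=\sum_{t=1}^Th_{t-1}r_t$.

Let $p_0$ be the midquote. When quote $t\ge1$ arrives, let $h_t(x)$ be the position he would take if $p_t=x$. His demand is $D_t(x)=h_t(x)-h_{t-1}$. For continuous $D_t$ we use the **clearing rule**:

1. If $D_t(a_t)\ge0$, set $p_t=a_t$.
2. Otherwise, if $D_t(b_t)\le0$, set $p_t=b_t$.
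3. Otherwise $D_t(b_t)>0>D_t(a_t)$. Let $p_t$ be the smallest zero of $D_t$ in $I_t$.

In each of the three cases,
$$D_t(p_t)\,(z-p_t)\le0\qquad\text{for all } z\in I_t. \tag{1}$$
Direct expansion gives the identity
$$\nabla\big[G_t+h_t(X_t-p_t)\big]=h_{t-1}\nabla X_t+D_t(p_t)(X_t-p_t). \tag{2}$$
Summing (2) and using (1), we obtain
$$G_T\le\sum_{t=1}^Th_{t-1}\nabla X_t+|h_T|\,(a_T-b_T). \tag{3}$$
The gain at our prices is therefore at most a martingale plus a single spread, however many trades are made. It remains to choose the speculator.

Our first speculator bets on past autocovariances, in the spirit of the K29 algorithm of [9]. Put
$$C_k(t)=\sum_{u=1}^tr_ur_{u-k},\qquad w_k=\frac1{k(k+1)},\qquad h_t=\sum_{k\ge1}w_k\,C_k(t)\,r_{t+1-k}.$$
Then $h_t(x)$ is a polynomial of degree at most two in $x$, so step 3 is a quadratic equation. The rule has nothing to tune and does not depend on the unit of price. We measure its performance by a weighted Box–Pierce statistic $B_T$, which we compare with $U_T$:
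$$B_T=\sum_kw_kC_k(T)^2,\qquad U_T=\sum_{t=1}^T\sum_kw_k\,r_t^2r_{t-k}^2 .$$
If the returns were exact martingale differences, we would have $\mathbb EB_T=\mathbb EU_T$.

**Theorem 1.** *Assume (M) and $\mathbb ER_t^4\le\kappa^4$ for all $t$. Then the quadratic rule satisfies, for every $T$,*
$$\sqrt{\mathbb EB_T}\ \le\ \sqrt{\mathbb EU_T}+2\kappa^2\ \le\ \kappa^2(\sqrt T+2).$$
*In particular, every empirical autocovariance $C_k(T)/T$ is $O(T^{-1/2})$ in $L^2$.*

*Proof.* Since $\nabla C_k(t)=r_tr_{t-k}$, expanding the squares gives $B_T=U_T+2G_T$.

The sum in (3) has mean zero. It is integrable because it consists of products of four factors, each bounded by some $R_u$. By the Cauchy–Schwarz inequality, $h_T^2\le B_T\sum_kw_kr_{T+1-k}^2$. Using the same inequality again, together with $\sum_k w_k=1$, we get
$$\mathbb E\big[|h_T|(a_T-b_T)\big]\le\kappa^2\sqrt{\mathbb EB_T}.$$
Hence $\mathbb EB_T\le\mathbb EU_T+2\kappa^2\sqrt{\mathbb EB_T}$, which implies the first inequality. The second follows from $\mathbb EU_T\le\kappa^4T$. ∎

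Our second speculator bets on arbitrary patterns. **From now on we assume that $R_t$ has a known bound, and we choose the unit so that $R_t\le1$.**

A *signal* is a sequence $f_t\in[-1,1]$ of measurable functions of the observations up to $t$ and of $p_0,\dots,p_t$. Fix countably many signals $f^j$, with weights $\pi_j>0$ summing to one, and put
$$S^j_T=\sum_{t=1}^Tf^j_{t-1}r_t,\qquad V^j_T=\sum_{t=1}^T(f^j_{t-1}r_t)^2 .$$
The signal predicts returns if $|S^j_T|$ is large compared with $\sqrt{V^j_T}$.

Following the method of mixtures [13], the speculator divides one unit of capital among all signals and all leverages $\lambda$. Let $\mu$ be a symmetric probability law on $[-\frac12,\frac12]$, and define
$$K^{j,\lambda}_t=\prod_{u=1}^t(1+\lambda f^j_{u-1}r_u),$$
$$K_t=\sum_j\pi_j\int K^{j,\lambda}_t\,\mu(d\lambda),\qquad h_t=\sum_j\pi_j\int\lambda f^j_t\,K^{j,\lambda}_t\,\mu(d\lambda).$$
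By symmetry $h_0=0$. Moreover, whatever the value of $p_t\in I_t$,
$$K_t=1+G_t,\qquad |h_t|\le\tfrac12K_t,\qquad 0<K_t\le\tfrac32K_{t-1}. \tag{4}$$

If all signals are continuous in $p_t$, then so is $D_t$, by dominated convergence, and we use the clearing rule. In general we replace step 3 by a randomized step, as is done for forecasts in [14]:

3′. By bisection, find $x<x'$ in $I_t$ with $D_t(x)>0\ge D_t(x')$ and $x'-x\le\eta_t=1/(4t(t+1))$. Using an independent coin, set $p_t=x$ with probability $q=-D_t(x')/(D_t(x)-D_t(x'))$, and $p_t=x'$ otherwise.

We call the result the **mixture rule**.

**Lemma 1.** *Under (M), the variable $K^*=\sup_tK_t$ satisfies $\mathbb P(K^*>4/\delta)\le\delta$ for all $\delta\in(0,1)$.*

*Proof.* Put $W_t=K_t+h_t(X_t-p_t)$. Then $W_0=1$, and $W_t\ge K_t/2$ by (4).

In step 3′, the choice of $q$ makes $D_t(p_t)$ have mean zero over the coin. The mean of $D_t(p_t)(X_t-p_t)$ over the coin therefore equals that of $D_t(p_t)(x'-p_t)$. By (4), this is
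$$q\,D_t(x)(x'-x)\le\tfrac54\eta_tK_{t-1}\le\tfrac52\eta_tW_{t-1}.$$
In all other cases $D_t(p_t)(X_t-p_t)\le0$ by (1).

Adjoin the past coins to the filtration. Then $X$ remains a martingale, and (2) shows that $W_t/\prod_{u=1}^t(1+\frac52\eta_u)$ is a positive supermartingale. The product is at most $e^{5/8}<2$. Ville's maximal inequality gives the claim. ∎

Unless otherwise stated, $\mu$ is the law of $\pm2^{-y}$, where the sign is fair and $y\ge1$ has the decreasing density $\nu(y)=y^{-1}(1+\ln y)^{-2}$. Notice that $\nu(y)\ge y^{-3}$. Put
$$\ell=\ell(j,T,\delta)=\ln\frac8{\delta\pi_j}+3\ln\log_2(4T).$$

**Theorem 2.** *Under (M), the mixture rule has the following properties.*

*(a) With probability at least $1-\delta$, simultaneously for all $j$ and $T\ge1$,*
$$|S^j_T|\le4\sqrt{V^j_T\,\ell}+4\ell .$$

*(b) Almost surely, for every $j$, either $V^j_T$ and $S^j_T$ are both bounded, or $V^j_T\to\infty$ and*
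$$\limsup_{T\to\infty}\frac{|S^j_T|}{\sqrt{2V^j_T\ln\ln V^j_T}}\le1 .$$

*Proof.* We drop the indices on $S$ and $V$. For $|z|<1$ we have $\ln(1+z)\ge z-z^2/(2(1-|z|))$. Hence, when $\lambda$ has the sign of $S$,
$$\ln K^{j,\lambda}_T\ge|\lambda||S|-\frac{\lambda^2V}{2(1-|\lambda|)}. \tag{5}$$
Fix $\lambda_0=2^{-y_0}\le\frac12$ and $\varepsilon>0$. Keeping in $K_T$ only the signal $j$, the favorable sign, and $y\in[y_0,y_0+\varepsilon]$, we obtain
$$2^{-\varepsilon}\lambda_0|S|\le\frac{\lambda_0^2V}{2(1-\lambda_0)}+\ln\frac{2K^*}{\pi_j\,\varepsilon\,\nu(y_0+\varepsilon)}. \tag{6}$$
This holds on every path and for all $\lambda_0$, so we may choose $\lambda_0$ after seeing the data.

(a) If $V=0$ then $S=0$. Otherwise take $\varepsilon=1$ and $\lambda_0=\min(\frac12,\sqrt{\ell/V})$. Since $V\le T$ and $\ell\ge1$, we have $y_0+1\le\log_2(4T)$. On the event $K^*\le4/\delta$, the logarithm in (6) is thus at most $\ell$, and $|S|\le2\lambda_0V+2\ell/\lambda_0$. The right side equals $4\sqrt{V\ell}$ if $V\ge4\ell$, and is at most $2\sqrt{V\ell}+4\ell$ otherwise.

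(b) By Lemma 1, $K^*<\infty$ almost surely. If $V$ is bounded, use (6) with $\lambda_0=\frac12$. If $V\to\infty$, put $\Lambda=\ln\ln V$ and $\lambda_0=\sqrt{2\Lambda/V}$. Both terms on the right of (6) are then $(1+o(1))\Lambda$. Hence $|S|\le2^\varepsilon(1+o(1))\sqrt{2V\Lambda}$. Let $\varepsilon\to0$. ∎

The constant $1$ in (b) cannot be improved. A random walk quoted with zero spread attains it with $f_t=1$, by Khinchin's law.

For the signals $f^k_t=r_{t+1-k}$ we have $S^k_T=C_k(T)$. Thus the autocovariances at all lags obey the same bound as those of white noise. The statistics studied in [1] are, up to boundary terms, finite sums of the $C_k(T)$ and of $\sum r_t^2$. It follows that the neighboring and non-overlapping covariances tend to zero. It also follows that the variance at lag $\tau$ is asymptotically $\tau$ times the variance at lag one, with no intercept.

With continuous signals, the result has a form which involves no probability at all. The speculator buys only at the ask and sells only at the bid, so his strategy is self-financing at the actual quotes. His liquidation value is $\min_{z\in I_t}[K_t+h_t(z-p_t)]\ge K_t/2$. By (6), on **every** sequence of quotes with $R_t\le 1$, one of two things happens. Either the conclusion of (b) holds for all signals, or a trader who pays every spread and is never insolvent turns one unit into unbounded wealth.

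## 4. Accuracy analysis

White returns are of little use if they are not the right ones. We now compare our price with the best estimate of $X$.

Let $\mathcal O_t$ be the $\sigma$-field of the observations. An observer who knew their joint law with $X$ would use the Bayes filter
$$m_t=b_t+\mathbb E[X_t-b_t\mid\mathcal O_t]\in I_t .$$
By the tower property, $m$ is an $(\mathcal O_t)$-martingale, and it remains one when the coins are adjoined. We call $\nabla m_t$ the efficient returns, and we study
$$\mathcal E_T=\sum_{t=1}^T(r_t-\nabla m_t)^2 .$$

A *candidate* is any $(\mathcal O_t)$-adapted price $g_t\in I_t$. Examples are the midquote, the look-back price, and any of the estimates mentioned in the introduction, projected on $I_t$. For each candidate $g^j$ we include the signal
$$f^j_t=g^j_t-p_t ,$$
which bets that our price will move toward the candidate. Other signals may be present as well. Put $A^j_T=\sum_{t=0}^{T-1}(g^j_t-m_t)^2$.

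**Theorem 3.** *Assume (M) and fix $T$. With probability at least $1-2\delta$,*
$$\frac{\mathcal E_T}T\le\inf_j\left\{4\,\frac{A^j_T}T+40\sqrt{\frac{\ell(j,T,\delta)}T}\right\},$$
*where $j$ ranges over the candidates.*

*Proof.* Put $e=m-p$ and $M^j_T=\sum_{t=1}^Tf^j_{t-1}\nabla m_t$. We have $r=\nabla m-\nabla e$ and $f^j=e+(g^j-m)$. Therefore
$$S^j_T=M^j_T-\sum_{t=1}^Te_{t-1}\nabla e_t-\sum_{t=1}^T(g^j-m)_{t-1}\nabla e_t .$$
Now $\mathcal E_T=\sum(\nabla e_t)^2$, so $-2\sum e_{t-1}\nabla e_t=\mathcal E_T-e_T^2+e_0^2$. The last sum in the display is at most $\sqrt{A^j_T\mathcal E_T}\le A^j_T+\mathcal E_T/4$ in modulus. Since $|e_T|\le1$, we obtain
$$\mathcal E_T\le4A^j_T+4|S^j_T|+4|M^j_T|+2. \tag{7}$$

The martingale $M^j$ has increments bounded by $1$. By Azuma's inequality and a union bound with weights $\pi_j$, we have $|M^j_T|\le\sqrt{2T\ell}$ for all $j$ with probability at least $1-\delta$. If $\ell\le T$, combine this with Theorem 2(a) and $V^j_T\le T$. The last three terms of (7) are then at most $(32+4\sqrt2+2)\sqrt{T\ell}\le40\sqrt{T\ell}$. If $\ell>T$, the claim follows from $\mathcal E_T\le4T$. ∎

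Thus, if a candidate has a small error in level, our price has a small error in returns. This happens although the errors of the candidates are never observed. The rate is optimal in both the number of quotes and the number of candidates.

**Theorem 4.** *Let $N=2^n$ with $n\ge1$, and let $T\ge320\,n$.*

*(a) Given $N$ candidates, run the mixture rule with $\pi_j=1/N$ and with $\mu$ uniform on $\pm\sqrt{\ln N/T}$. Under every law which satisfies (M) and for which $m$ is one of the candidates,*
$$\mathbb E\,\mathcal E_T/T\le40\sqrt{\ln N/T}.$$

*(b) There are $N$ candidates, and $N$ such laws, for which every causal estimator has, under at least one of these laws,*
$$\mathbb E\,\mathcal E_T/T\ge\frac1{3000}\sqrt{\ln N/T}.$$
*This includes estimators which are randomized or leave the spread.*

*Proof.* (a) Let $\lambda=\sqrt{\ln N/T}\le\frac12$, and let $g^j=m$. By (5), $|S^j_T|\le\lambda T+\ln(2NK^*)/\lambda$. Lemma 1 gives $\mathbb E\ln K^*\le1+\ln4$, so $\mathbb E|S^j_T|\le7\sqrt{T\ln N}$. Also $\mathbb E|M^j_T|\le\sqrt T$ and $A^j_T=0$. Insert these bounds in (7).

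(b) We use a sequential form of Assouad's method [15]. The idea is that a change of size $\alpha$ in the efficient returns can be hidden behind a drift of size $\alpha^2$.

*The laws.* Let the midquote be $Y_t=(\xi_1+\dots+\xi_t)/4$ with $\xi_t=\pm1$, and let $I_t=[Y_t-\frac14,Y_t+\frac14]$. Then $R_t=\frac34$. Divide the first $nL$ steps into $n$ blocks of length $L=\lfloor T/n\rfloor\ge320$, and put $\alpha=(50L)^{-1/4}<0.1$.

For $\omega\in\{0,1\}^n$, call block $k$ active if $\omega_k=1$. Let $\theta_0=0$, with $\nabla\theta_t=\alpha\xi_t$ in active blocks and $\nabla\theta_t=0$ elsewhere. The candidates are
$$g^\omega_t=Y_t+\tfrac14\sin\theta_t\in I_t .$$
In an active block,
$$4\nabla g^\omega_t=\xi_t(1+\sin\alpha\cos\theta_{t-1})-(1-\cos\alpha)\sin\theta_{t-1}.$$
Under $\mathbb P_\omega$, let $\xi_t$ be a fair sign outside the active blocks. Inside them, let it have conditional mean
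$$\beta_t=\frac{(1-\cos\alpha)\sin\theta_{t-1}}{1+\sin\alpha\cos\theta_{t-1}},\qquad|\beta_t|\le\alpha^2 .$$
Then $g^\omega$ is a martingale under $\mathbb P_\omega$, and we take $X=m=g^\omega$.

*One block.* Draw $\omega$ uniformly. Fix a block $k$, and condition on $\omega_1,\dots,\omega_{k-1}$, on the earlier quotes, and on the internal randomness of the estimator. The bit $\omega_k$ is still uniform. By causality, the estimated returns in the block are functions of the signs in the block.

These signs have the fair law $Q$ if $\omega_k=0$, and a law $P$ if $\omega_k=1$. In what follows, $\theta$ is computed as if the block were active. We have
$$\mathrm{KL}(Q\|P)=\mathbb E_Q\sum_{\rm block}-\tfrac12\ln(1-\beta_t^2)\le L\alpha^4=\tfrac1{50}.$$
By Pinsker's inequality, the total variation distance between $P$ and $Q$ is at most $1/10$.

Let $\mathcal L_0$ and $\mathcal L_1$ be the sums of squared errors in the block under the two hypotheses. Put $H=\sum_{\rm block}(\nabla\sin\theta_t)^2\le L\alpha^2$. The two efficient returns differ by $\frac14\nabla\sin\theta_t$, so $\mathcal L_0+\mathcal L_1\ge H/32$. Integrating against $\min(P,Q)$ gives
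$$\mathbb E_Q\mathcal L_0+\mathbb E_P\mathcal L_1\ge\tfrac1{32}\left(\mathbb E_QH-\tfrac1{10}L\alpha^2\right).$$

Under $Q$, the conditional mean of $(\nabla\sin\theta_t)^2$ is at least $\sin^2\alpha\cos^2\theta_{t-1}$. After $i$ steps in the block, $\mathbb E_Q\cos2\theta\ge-(\cos2\alpha)^i$. Summing the geometric series, we find
$$\mathbb E_QH\ge\tfrac L2\sin^2\alpha-\tfrac14\ge0.45\,L\alpha^2-\tfrac14 .$$
Since $L\alpha^2=\sqrt{L/50}\ge2.5$, the mean loss in the block is at least $\frac12\cdot\frac1{32}\cdot\frac14\sqrt{L/50}$.

*All blocks.* Add the $n$ blocks and use $L\ge T/(2n)$. The average of $\mathbb E_\omega\mathcal E_T$ over $\omega$ is at least $\sqrt{nT}/2560$. Since $n\ge\ln N$, this proves (b). ∎

For stationary quotes, no correct candidate needs to be supplied. Let $Z_t$ consist of $\nabla b_t$, the spread $a_t-b_t$, and finitely many bounded side variables. Suppose that $(Z_t,X_t-b_t)_{t\in\mathbb Z}$ is stationary and ergodic and that (M) holds on $\mathbb Z$. Measure prices from $b_0=0$ and take $\mathcal O_t=\sigma(Z_u:u\le t)$. The filter $m$ thus knows the law and the infinite past, whereas our rule starts at time $0$.

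As in universal prediction [16], we use a dense family of candidates. For each $n$ and each polynomial $\varphi$ with rational coefficients, let $g_t$ be the projection on $I_t$ of $b_t+\varphi(Z_t,\dots,Z_{t-n+1})$. For $t<n$, put $g_t=b_t$. This family is countable and does not depend on the law.

Finally, put
$$\gamma_+=\operatorname{ess\,inf}(m_0-b_0),\qquad\gamma_-=\operatorname{ess\,inf}(a_0-m_0),\qquad J=[-\gamma_-,\gamma_+].$$
The interval $J$ is the set of constants $c$ for which $m-c$ stays in the spread. Each such $m-c$ is a possible real price for the same quotes, so no method can distinguish between them.

**Theorem 5.** *For every such stationary ergodic market, the mixture rule satisfies, almost surely:*

*(a) $\mathcal E_T/T\to0$ and $T^{-1}\sum_{t\le T}r_t^2\to\mathbb E(\nabla X_1)^2$.*

*(b) $T^{-1}\sum_{t\le T}\operatorname{dist}(m_t-p_t,J)^2\to0$.*

*(c) If $J=\{0\}$, then $T^{-1}\sum_{t\le T}(p_t-X_t)^2$ converges to the Bayes risk $\mathbb E(m_0-X_0)^2$.*

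*Proof.* (a) The variable $m_0-b_0$ is a bounded function of $(Z_u)_{u\le0}$. By martingale convergence and the Weierstrass theorem, it is an $L^2$ limit of rational polynomials in finitely many $Z_u$. Projection on the spread only reduces the distance to $m$. By Birkhoff's theorem, the limits $\lim_TA^j_T/T$ therefore exist and have infimum zero.

Theorem 2 gives $S^j_T=o(T)$. Azuma's inequality and the Borel–Cantelli lemma give $M^j_T=o(T)$. Hence $\mathcal E_T/T\to0$ by (7), and consequently $T^{-1}\sum r_t^2\to\mathbb E(\nabla m_1)^2$.

By orthogonality of increments, the $L^2$ norms of $m_n-m_0$ and $X_n-X_0$ are $\sqrt n\,\|\nabla m_1\|_2$ and $\sqrt n\,\|\nabla X_1\|_2$. They differ by at most $2$ for every $n$. Thus $\mathbb E(\nabla m_1)^2=\mathbb E(\nabla X_1)^2$.

(b) Let $e=m-p$ and fix $\varepsilon>0$. Call a time $u$ good if $m_u-b_u\le\gamma_++\varepsilon$, an event of positive probability. At a good time, $e_u\le\gamma_++\varepsilon$, because $p_u\ge b_u$. If the window $[t-L,t]$ contains a good time and $t\ge L$, then
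$$e_t\le\gamma_++\varepsilon+\sum_{v=t-L+1}^t|\nabla e_v| .$$
By ergodicity, the limiting frequency $q_L$ of windows with no good time tends to zero as $L\to\infty$. By (a), the time average of $|\nabla e_t|$ tends to zero. Since $|e_t|\le1$,
$$\limsup_T\frac1T\sum_{t\le T}(e_t-\gamma_+)^+\le\varepsilon+q_L .$$
Let $L\to\infty$ and $\varepsilon\to0$. The same argument at the ask controls $(-\gamma_--e_t)^+$. As $\operatorname{dist}(e_t,J)\le1$, the claim follows.

(c) By (b), $T^{-1}\sum(p_t-m_t)^2\to0$. Apply Birkhoff's theorem to $(m_t-X_t)^2$. ∎

The condition $J=\{0\}$ holds whenever the spread has essential infimum zero. An example is given by independent, bounded, one-sided bid and ask errors whose supports reach zero. There our rule attains the exact optimal mean square error, knowing neither the error laws nor the volatility.

By the mean ergodic theorem, $m_t$ differs by a constant from the Cesàro limit of the forecasts, made at time $t$, of future midquotes. This limit is the permanent component of [3] and the micro-price of [4]. Theorem 5 recovers its returns without a linear or Markov model. Part (a) also proves, for our price, what [1] observed for theirs: the variance of the returns equals that of the real returns.

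## 5. Information analysis

We finally consider the symbolic test of [1]. No stationarity is assumed here.

Fix a resolution $\Delta>0$. Put $t_0=0$, and let $t_i$ be the first time $t>t_{i-1}$ with $|p_t-p_{t_{i-1}}|\ge\Delta$. Let $y_i=p_{t_i}-p_{t_{i-1}}$, and let $c_i$ be its sign.

Among the first $N$ symbols, let $N_\pm(w)$ count the occurrences of a word $w$ of length $n$ followed by $\pm1$. Put $N(w)=N_+(w)+N_-(w)$. With $\mathsf H$ the binary entropy, the empirical conditional entropy is
$$\hat h_n=\sum_{w:\,N(w)>0}\frac{N(w)}{N-n}\,\mathsf H\!\left(\frac{N_+(w)}{N(w)}\right).$$
The available information is $\ln2-\hat h_n$.

For every rational $\Delta$ we add the following signals, defined for $t_{i-1}\le t<t_i$. The first is $f_t=(p_t-p_{t_{i-1}})/\Delta$. Then, for each finite word $w$, we let $f^w_t$ be the indicator that $c_1\cdots c_{i-1}$ ends in $w$. These signals are discontinuous, so we use step 3′.

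**Theorem 6.** *Assume (M), and let $\rho=\sup_t|r_t|$. Almost surely, for every rational $\Delta$ with infinitely many exits, every word $w$ and every $n$,*
$$\frac1N\sum_{i\le N:\ c_1\cdots c_{i-1}\text{ ends in }w}y_i\ \longrightarrow\ 0,\qquad\limsup_{N\to\infty}\,(\ln2-\hat h_n)\le\left(\frac\rho{2\Delta+\rho}\right)^2 .$$

*Proof.* Put $Q_N=\sum_{t\le t_N}r_t^2$, and let $S$ be the sum associated with the first signal at time $t_N$. Expanding each square gives
$$\sum_{i\le N}y_i^2=Q_N+2\Delta S .$$
By Theorem 2(b), $|S|\le Q_N/(4\Delta)+O(1)$. Since $|y_i|\le\Delta+\rho$, it follows that $Q_N=O(N)$.

The sum in the first claim is $S^w_{t_N}$, and $V^w_{t_N}\le Q_N$. By Theorem 2(b) again, this sum is $o(N)$.

Since $\Delta\le|y_i|\le\Delta+\rho$, we deduce that $\Delta N_\pm(w)-(\Delta+\rho)N_\mp(w)\le o(N)$. With $\zeta=\rho/(2\Delta+\rho)$, this reads
$$|N_+(w)-N_-(w)|\le\zeta N(w)+o(N).$$
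For $q\in[0,1]$ and $x=|2q-1|$ we have $\ln2-\mathsf H(q)\le x^2\le\zeta^2+2(x-\zeta)^+$. Summing over the $2^n$ words proves the second claim. ∎

Thus no word predicts the mean of the next return, and the available information is small when the resolution is large compared with one step.

Some remainder is unavoidable. Take zero spread, $\Delta=1/3$, and independent steps equal to $1/3$ and $-2/3$ with probabilities $2/3$ and $1/3$. The price is forced and is a martingale, yet its symbols have entropy $\mathsf H(1/3)<\ln2$.

## 6. Conclusions

Absence of arbitrage does suffice to remove spurious correlations from quotes, although the look-back rule of [1] does not always remove them. A rule that always works is to clear the market against a speculator who searches for those correlations.

The quadratic rule does this for autocovariances, with no parameters and under a fourth moment condition. The mixture rule does it for any countable family of signals. Since countable families can be merged, a single price satisfies Theorems 2, 3, 5 and 6 at once.

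There are three limitations.

- The mixture rule needs a known bound on $R_t$.
- For $N$ signals and finitely many leverages, each evaluation of the demand costs $O(N)$ operations once the signals are computed. We make no claim of efficiency for infinite families, and Theorem 5 has no rate.
- Indicative quotes may violate (M), in which case the intervals must be widened. Some hypothesis of this kind is necessary. If a bounded position based on the quotes earns a profit linear in time after paying the spread, it earns as much, up to a bounded term, at every price inside the spread. No such price can then pass the corresponding test.

How the rules perform on actual quotes remains to be examined.
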